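\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\tS}{\widetilde S}
\newcommand{\hS}{\widehat S}
\newcommand{\cS}{\mathcal S}
\newcommand{\ctS}{\widetilde{\mathcal S}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dec}{dec}
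\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Affine permutations avoiding a decreasing pattern]{Affine permutations avoiding a decreasing pattern, their heaps and their cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$, we count by size and inversion number the affine permutations avoiding $(k+1)k\cdots1$. This extends the known formula for the pattern $321$. The answer takes two forms: a hook formula over forests, and a sum of logarithmic derivatives of series counting trivial heaps of cycles. Finite permutations and involutions are also treated. We then prove that the length generating function of every two-sided cell of the affine symmetric group $\widetilde S_n$ has poles only at $n$th roots of unity, and we compute its leading terms. This extends the periodicity theorem of Hanusa and Jones. We finally show that for $k\ge3$ no $q$-holonomic series can take the place of the $q$-Bessel series which governs the pattern $321$.
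\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The affine permutations of size $n$ form a Coxeter group $\tS_n$ of type $\widetilde A_{n-1}$, whose length function counts inversions. Green~\cite{Green} identified its fully commutative elements with those avoiding the pattern $321$, and deduced that they form a union of Kazhdan--Lusztig cells. This set is one member of a family. By results of Shi~\cite{Shi} and Lusztig~\cite{Lusztig}, the two-sided cells of $\tS_n$ are indexed by the partitions of $n$, and the cells with at most $k$ parts together consist of the affine permutations avoiding $(k+1)k\cdots1$. For $n,k\ge2$ this set is infinite, so one counts it by length.

The case $k=2$ is well understood. Barcucci \emph{et al.}~\cite{Barcucci} counted finite $321$-avoiding permutations by inversions, using the $q$-Bessel type series
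\begin{equation}\label{eq:J}
J(x):=\sum_{m\ge0}\frac{(-x)^mq^{\binom m2}}{(q;q)_m(xq;q)_m},\qquad (x;q)_m:=\prod_{0\le i<m}(1-xq^i).
\end{equation}
Hanusa and Jones~\cite{HJ} treated the affine case, and proved that the number of elements of length $\ell$ is ultimately periodic in $\ell$, with period dividing $n$. Jouhet and Nadeau~\cite{JN} found the least period and the periodic values. Biagioli, Bousquet-M\'elou, Jouhet and Nadeau~\cite{BBJN} showed that the affine generating function, with $x$ marking size and $q$ marking length, equals
\begin{equation}\label{eq:321}
-x\frac{J'(x)}{J(x)}-\sum_{n\ge1}\frac{x^nq^n}{1-q^n},
\end{equation}
and gave a companion formula for involutions. Biagioli, Jouhet and Nadeau~\cite{BJN} then proved these formulas bijectively with Viennot's heaps.

Much less is known for $k\ge3$. Gessel's determinant~\cite{Gessel} counts the finite permutations, but does not record inversions. Madras and Troyka~\cite{MT} obtained asymptotics for bounded affine permutations, again without inversions. Jones~\cite{Jones} proved that, for fixed $n$, the length generating function of the affine permutations avoiding any given pattern is rational, and proposed the study of the bivariate series. For cells, rationality follows from the automata of Gunnells~\cite{Gunnells}. To our knowledge, neither~\eqref{eq:321} nor the bound $n$ on the period had been extended to any $k\ge3$.

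\smallskip
The aim of this paper is to extend both to all $k$. The statements are collected in Section~\ref{sec:results}. Theorem~\ref{thm:main} generalizes~\eqref{eq:321} by means of series $J_k$, with $J_2=J$, and Theorem~\ref{thm:inv} is its counterpart for involutions. Section~\ref{sec:heaps} recalls what we need on heaps of cycles. In passing, it answers a question from~\cite{BJN} on periodic parallelogram polyominoes.

In Section~\ref{sec:walks} we encode affine permutations by closed walks, and expand these walks into signed forests. This gives a finite sum of products for each $n$ and $k$ (Theorem~\ref{thm:hook}). Reading the forests backwards gives closed walks in a second graph, whose trivial heaps define $J_k$.

Section~\ref{sec:cells} uses a different method, which applies to each two-sided cell separately. A truncation identity shows that the length generating function of a cell has poles only at $n$th roots of unity (Theorem~\ref{thm:cells}). The behaviour at $q=1$ then shows that the $q$-hypergeometric form of~\eqref{eq:321} cannot persist for $k\ge3$ (Theorem~\ref{thm:nohol}). Two remaining problems are described in Section~\ref{sec:questions}.

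%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decreasing patterns and two-sided cells}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $n$ and $k$ are positive integers, $[n]=\{1,\dots,n\}$ and $\N=\{0,1,\dots\}$. We write $\chi(A)$ for $1$ if $A$ holds and $0$ otherwise.

\subsection{Enumeration of affine permutations avoiding a decreasing pattern}

Let $\hS_n$ be the group of bijections $\sigma:\Z\to\Z$ with $\sigma(i+n)=\sigma(i)+n$. The \emph{index} of $\sigma$ is the integer $\frac1n\sum_{i\in[n]}(\sigma(i)-i)$, and $\tS_n$ consists of the elements of index $0$. Let $\inv(\sigma)$ be the number of pairs $(i,j)\in[n]\times\Z$ with $i<j$ and $\sigma(i)>\sigma(j)$. Let $\dec(\sigma)$ be the largest length of a decreasing subsequence of $(\sigma(i))_{i\in\Z}$, so that $\sigma$ avoids $(k+1)k\cdots1$ exactly when $\dec(\sigma)\le k$. We set
\[
\tS_{n,k}(q):=\sum_{\sigma\in\tS_n,\ \dec(\sigma)\le k}q^{\inv(\sigma)}
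\qquad\text{and}\qquad
\tS^{(k)}(x,q):=\sum_{n\ge1}\tS_{n,k}(q)x^n.
\]
The analogous series for finite permutations, affine involutions and finite involutions are denoted by $S^{(k)}$, $\ctS^{(k)}$ and $\cS^{(k)}$. In the two finite cases the empty permutation is included.

Let $G$ be a directed graph, possibly with loops and multiple edges, with edge weights in $\Z[[q]]$. The weight $v(\xi)$ of a walk or cycle $\xi$ with $m$ edges is $x^m$ times the product of its edge weights. A \emph{trivial heap} is a finite set of pairwise vertex-disjoint elementary cycles. We put
\[
D_G(x):=\sum_{T\text{ trivial heap}}(-1)^{|T|}\prod_{\xi\in T}v(\xi).
\]
This is $\det(1-xM)$, where $M$ is the weighted adjacency matrix. We write $G\setminus\xi$ for $G$ with the vertices of $\xi$ removed. For the graphs below, these sums will be seen to converge in $\Z[[x,q]]$.

\begin{Definition}\label{def:G}
The graph $G_k$ has vertex set $\N^k$. The following $2k-1$ edges leave the vertex $h=(h_1,\dots,h_k)$, where $2\le j\le k$ and $\omega_j(h):=q^{1+h_j+\dots+h_k}/(1-q^{1+h_j})$.
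\begin{itemize}
\item The edge labeled $1$ sets $h_1$ to $0$. Its weight is $q^{h_2+\dots+h_k}$.
\item The edge labeled $j^+$ adds $h_j+1$ to $h_{j-1}$ and sets $h_j$ to $0$. Its weight is $\omega_j(h)$.
\item The edge labeled $j^-$ adds $1$ to $h_j$. Its weight is $-\omega_j(h)$.
\end{itemize}
We define $J_k:=D_{G_k}$ and $N_k:=\sum_\xi v(\xi)D_{G_k\setminus\xi}$, where $\xi$ runs over the self-avoiding walks starting at the origin.
\end{Definition}

\begin{Theorem}\label{thm:main}
For every $k\ge1$,
\[
S^{(k)}(x,q)=\frac{N_k(x)}{J_k(x)}
\qquad\text{and}\qquad
\tS^{(k)}(x,q)=-x\frac{J_k'(x)}{J_k(x)}+\sum_{d=1}^{k-1}\sum_{m\ge1}xq^m\frac{J_d'(xq^m)}{J_d(xq^m)}.
\]
\end{Theorem}

One has $J_1=1-x$ and $J_2=J$ (Remark~\ref{rem:J2}), so for $k=2$ the second formula is~\eqref{eq:321}.

\begin{Definition}\label{def:cG}
The vertices of $\cG_k$ are the weakly decreasing sequences $(e_1,\dots,e_m)$, $m\ge0$, of integers satisfying $0\le e_t\le k-2$. Each of the following operations gives an edge, provided that its result is a vertex.
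\begin{itemize}
\item \emph{Open}: append an entry $0$. The weight is $q^m$.
\item \emph{Fix}: replace each $e_t$ by $\max(e_t,1)$. The weight is $q^{2m}$.
\item \emph{Close} $s\in[m]$: replace $e_t$ by $\max(e_t,e_s+2)$ for $t<s$, and delete $e_s$. The weight is $q^{m+2(s-1)}$.
\end{itemize}
We define $\cJ_k:=D_{\cG_k}$ and $\mathcal N_k:=D_{\cG_k\setminus o}$, where $o$ is the empty sequence.
\end{Definition}

\begin{Theorem}\label{thm:inv}
For every $k\ge1$, we have $\cS^{(k)}(x,q)=\mathcal N_k(x)/\cJ_k(x)$ and
\[
\ctS^{(k)}(x,q)=-x\frac{\cJ_k'(x)}{\cJ_k(x)}+\sum_{\substack{d,r\ge1\\ d+r<k}}\ \sum_{m\ge r}\binom{m-1}{r-1}xq^{2m}\frac{\cJ_d'(xq^{2m})}{\cJ_d(xq^{2m})}.
\]
\end{Theorem}

For $k=2$ the sum is empty and $\cG_2$ is the graph used for involutions in~\cite[Section~4]{BJN}, so we recover the affine formula given there.

One would like $J_k$ to be a $q$-hypergeometric sum, as $J$ is. A series $Y\in\CC(q)[[x]]$ is \emph{$q$-holonomic} if $Y(x),Y(xq),Y(xq^2),\dots$ are linearly dependent over $\CC(x,q)$. This class contains $J$, and every series whose coefficients are given by a terminating proper $q$-hypergeometric multisum~\cite{WZ}.

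\begin{Theorem}\label{thm:nohol}
Let $k\ge3$. Then $J_k$ is not a quotient of two $q$-holonomic series. Moreover, there is no identity
\[
\tS^{(k)}(x,q)=-x\frac{H'(x)}{H(x)}+\sum_{n\ge1}Q(q,q^n)x^n
\]
in which $H$ is a quotient of two $q$-holonomic series and $Q$ is a rational function.
\end{Theorem}

\subsection{Two-sided cells}

The \emph{Shi poset} $P(\sigma)$ of $\sigma\in\hS_n$ is the set $[n]$, ordered by $i\prec j$ if some $j'\equiv j\pmod n$ satisfies $i<j'$ and $\sigma(i)>\sigma(j')$. The \emph{shape} of $\sigma$ is the partition $\lambda$ of $n$ such that, for all $j$, the first $j$ columns of $\lambda$ have the size of a largest union of $j$ chains of $P(\sigma)$; see~\cite{Greene}. It has $\dec(\sigma)$ parts. The two-sided cells of $\tS_n$ are the sets of elements of a given shape~\cite{Shi,Lusztig}. Let $C_\lambda(q)$ be the sum of $q^{\inv(\sigma)}$ over the cell of shape $\lambda$.

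For a composition $\alpha=(\alpha_1,\dots,\alpha_k)$ of $n$, with partial sums $A_s=\alpha_1+\dots+\alpha_s$, put
\[
V(\alpha):=\frac{\alpha_1\cdots\alpha_k}{n\prod_{s=1}^{k-1}A_s(n-A_s)}.
\]

\begin{Theorem}\label{thm:cells}
Let $\lambda$ be a partition of $n$ with $k$ parts. Then $(1-q^n)^{k-1}C_\lambda(q)$ is a polynomial, and $C_\lambda$ has no pole at a primitive $n$th root of unity. If $\zeta$ is a root of unity whose order $d$ divides $n$, then
\begin{equation}\label{eq:leading}
\lim_{q\to\zeta}(1-q/\zeta)^{k-1}C_\lambda(q)=\binom{n/d}{\lambda_1/d,\dots,\lambda_k/d}^{2}\sum_\alpha V(\alpha).
\end{equation}
Here $\alpha$ runs over the distinct rearrangements of $\lambda$, and the multinomial coefficient is $0$ unless $d$ divides every part.
\end{Theorem}

Let $Z_k(m):=\sum_\alpha\binom m\alpha^2V(\alpha)$, summed over the compositions of $m$ with $k$ parts. Since $V(d\alpha)=d^{1-k}V(\alpha)$, summing over cells and taking partial fractions gives the following.

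\begin{Corollary}\label{cor:growth}
Let $2\le k\le n$. For large $\ell$, the number of $\sigma\in\tS_n$ of length $\ell$ avoiding $(k+1)k\cdots1$ is a quasi-polynomial in $\ell$, of degree $k-2$ and of period dividing $n$. It equals
\[
\frac{\ell^{k-2}}{(k-2)!}\sum_{d\mid n}\frac{Z_k(n/d)}{d^{k-1}}\sum_{\zeta\text{ of order }d}\zeta^{\ell}+O(\ell^{k-3}).
\]
\end{Corollary}

The bound on the period is sharp for each $k\ge2$. Indeed $Z_k(m)>0$ for $m\ge k$, so the least period is $n$ whenever $n/d\ge k$ for every prime power $d$ dividing $n$. For $k=2$ one has $Z_2(m)=\frac1m\bigl(\binom{2m}m-2\bigr)$, which gives back the results of~\cite{HJ,JN} quoted in the introduction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heaps of cycles}\label{sec:heaps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use two results of Viennot~\cite{Viennot}, also presented in~\cite[Section~3]{BJN}. They concern heaps whose pieces are the elementary cycles of $G$, two cycles being concurrent when they share a vertex.

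The first is that erasing cycles as they appear is a bijection from walks to pairs $(\xi,H)$. Here $\xi$ is a self-avoiding walk with the same endpoints, and $H$ is a heap all of whose maximal pieces meet $\xi$. The bijection preserves the multiset of edges. The second, the Inversion Lemma, says that for fixed $\xi$ these heaps have generating function $D_{G\setminus\xi}/D_G$.

Closed walks always have a distinguished starting point.

\begin{Lemma}\label{lem:heaps}
Assume that $G$ has finite outdegrees, and that the weights of its nonempty closed walks are summable in $\Z[[x,q]]$. Then:
\begin{enumerate}
\item[$(i)$] the closed walks starting at $u$ have generating function $D_{G\setminus u}/D_G$;
\item[$(ii)$] the walks starting at $u$ have generating function $\sum_\xi v(\xi)D_{G\setminus\xi}/D_G$, summed over the self-avoiding walks from $u$;
\item[$(iii)$] the nonempty closed walks have generating function $-xD_G'/D_G$.
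\end{enumerate}
\end{Lemma}

\begin{proof}
The hypothesis makes the weights of heaps summable, so $(i)$ and $(ii)$ follow from the two results above. For $(iii)$, sum $(D_{G\setminus u}-D_G)/D_G$ over $u$. Each trivial heap is subtracted once for each of its vertices, and the number of these is its degree in $x$.
\end{proof}

\begin{Remark}\label{rem:ppp}
The same bijection answers a question in~\cite[Section~6]{BJN}. A periodic parallelogram polyomino is encoded there by a sequence $(a_i,b_i)_{i\in[m]}$ of pairs of positive integers with $a_i\le\min(b_{i-1},b_i)$, where $b_0=b_m$. Its weight is $\prod_ix^{b_i-a_i}yq^{b_i}$. The question asks for a weight-preserving bijection onto the pyramids of segments, where $[a,b]$ has weight $x^{b-a}yq^b$.

Take the graph with vertices $u_a,p_a,d_a$ for $a\ge1$, and edges
\[
u_a\to u_{a+1},\qquad u_a\to p_a,\qquad p_a\to d_a,\qquad d_{a+1}\to d_a,\qquad d_a\to u_a,
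\]
weighted respectively by $x,\ yq^a,\ 1,\ 1,\ 1$, with no further factor for the length. Between consecutive visits to $p$-vertices $p_b$ and $p_{b'}$, a walk descends to some $d_a$ with $a\le\min(b,b')$, moves to $u_a$, and climbs. So the polyominoes are the nonempty closed walks starting at some $p_b$.

An elementary cycle contains only one $p$-vertex: if $p_b$ is its highest one and $p_{b'}$ the next, then $b'<b$ would make it visit $d_{b'}$ twice. Elementary cycles are therefore the segments $[a,b]$, with the required weights, and two of them meet exactly when the segments do. Erasing cycles sends the nonempty closed walks at $p_b$ bijectively to the pyramids whose maximal segment ends at $b$. The union over $b$ is the required bijection.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closed walks and signed forests}\label{sec:walks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

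In this section we prove Theorems~\ref{thm:main} and~\ref{thm:inv}. We first compute
\[
E_{n,k}(q):=\sum_{\sigma\in\tS_n,\ \dec(\sigma)=k}q^{\inv(\sigma)}.
\]
A closed walk of length $n$ will be identified with an $n$-periodic walk indexed by $\Z$.

\subsection{From affine permutations to closed walks}

The \emph{code} of $\sigma\in\tS_n$ is the $n$-periodic sequence $c_i:=|\{l<i:\sigma(l)>\sigma(i)\}|$. It satisfies $c_1+\dots+c_n=\inv(\sigma)$. Taking the code is a bijection from $\tS_n$ onto the $n$-periodic sequences in $\N$ which contain a zero. This is the theorem of Bj\"orner and Brenti~\cite{BB} on affine inversion tables, applied to $i\mapsto1-\sigma(1-i)$.

\begin{Definition}
The vertices of $\Gamma_k$ are the integer vectors $b$ with $0=b_1\le b_2\le\dots\le b_k$. For each $c\in\{0,\dots,b_k\}$, an edge with label $c$ and weight $q^c$ leaves $b$. Its \emph{type} is the least $j$ with $c\le b_j$, and it leads to
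\[
(b_1,\dots,b_{j-1},\,c,\,b_{j+1}+1,\dots,b_k+1).
\]
\end{Definition}

Equivalently, the endpoint $b'$ satisfies $b'_1=0$ and, for $j\ge2$,
\begin{equation}\label{eq:update}
b'_j=\begin{cases}b_j+1&\text{if }c\le b_{j-1},\\ \min(b_j,c)&\text{otherwise.}\end{cases}
\end{equation}
Without weights, this is a form of the generating tree for finite permutations with no long monotone subsequence, studied by Bousquet-M\'elou~\cite{MBM}. We use its closed walks.

\begin{Proposition}\label{prop:walks}
The elements $\sigma\in\tS_n$ with $\dec(\sigma)=k$ are in bijection with the closed walks of length $n$ in $\Gamma_k$ which contain an edge of type $1$. The labels of the walk form the code of $\sigma$.
\end{Proposition}

\begin{proof}
Let $\sigma\in\tS_n$ and $i\in\Z$. In the word $(\sigma(l))_{l<i}$, call \emph{rank} of an entry the number of larger entries. Let $b_j(i)$ be the least rank of an entry which ends a decreasing subsequence of length $j$, or $\infty$ if there is none. Then $0=b_1(i)\le b_2(i)\le\cdots$.

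When $\sigma(i)$ is appended, it gets rank $c_i$, and the old ranks which are at least $c_i$ increase by $1$. The new entry ends a decreasing subsequence of length $j\ge2$ exactly when $c_i>b_{j-1}(i)$. Hence $b(i+1)$ is obtained from $b(i)$ and $c_i$ by~\eqref{eq:update}. By periodicity, $\dec(\sigma)\ge k$ exactly when the $b_k(i)$ are finite. Also $\dec(\sigma)\le k$ exactly when $c_i\le b_k(i)$ for all $i$. Thus $\dec(\sigma)=k$ if and only if $(b_1(i),\dots,b_k(i))_{i\in\Z}$ is a closed walk in $\Gamma_k$ with labels $c_i$. This walk has an edge of type $1$, that is, a label $0$.

Conversely, the labels of a closed walk with an edge of type $1$ are the code of a unique $\sigma$. It remains to see that, for such labels, \eqref{eq:update} has only one periodic solution in $\N\cup\{\infty\}$ with $b_1=0$. Suppose that the sequence $b_{j-1}(\cdot)$ is known. Over one period, \eqref{eq:update} acts on $b_j$ by a map $y\mapsto\min(y+s,m)$, with $m\in\N\cup\{\infty\}$. Here $s\ge1$, because some label is $0$. The only fixed point of this map is $m$, so $b_j(\cdot)$ is determined. We conclude by induction on $j$.
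\end{proof}

\subsection{A hook formula}

\begin{Definition}
An \emph{admissible word} of size $n$ and height $k$ is an $n$-periodic sequence $w=(w_i)_{i\in\Z}$ on the alphabet $\{1,2^+,2^-,\dots,k^+,k^-\}$, in which each of $1,2^+,\dots,k^+$ occurs. We write $|w_i|$ for the letter without its sign, and $\sgn(w_i)=\pm1$ for its sign.

If $w_i=j^+$ (\emph{resp.} $j^-$), the \emph{parent} $p(i)$ is the largest $l<i$ with $|w_l|=j-1$ (\emph{resp.} $|w_l|=j$). We then put
\[
\delta_i:=1+\bigl|\{l:\ p(i)<l<i,\ |w_l|<|w_{p(i)}|\}\bigr|.
\]
The \emph{hook length} $\eta_i$ is the number of descendants of $i$, including $i$.
\end{Definition}

By admissibility, iterating $p$ always leads to a letter $1$. We thus have a forest on $\Z$, rooted at these letters. Translation by a nonzero multiple of $n$ preserves the forest and moves every root. So a tree has at most one vertex in each residue class, and $\eta_i\le n$.

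\begin{Theorem}\label{thm:hook}
We have
\begin{equation}\label{eq:hook}
E_{n,k}(q)=\sum_w\ \prod_{i\in[n],\ w_i\ne1}\sgn(w_i)\frac{q^{\delta_i\eta_i}}{1-q^{\eta_i}},
\end{equation}
where $w$ runs over the admissible words of size $n$ and height $k$.
\end{Theorem}

\begin{proof}
In a walk of Proposition~\ref{prop:walks} every type $j\ge2$ occurs. Otherwise $b_j$ would never decrease, and would increase at each edge of type $1$.

Fix an $n$-periodic sequence $(t_i)$ taking all the values in $[k]$. Let $c$ be any $n$-periodic integer sequence with $c_i=0$ whenever $t_i=1$. For $j\in[k]$ and $i\in\Z$, let $l$ be the last position before $i$ with $t_l=j$, and put
\[
\beta_j(i):=c_l+|\{m:\ l<m<i,\ t_m<j\}|.
\]
If $c$ is the label sequence of a closed walk with types $t_i$, then $\beta(i)$ is the vertex before step $i$. We claim that the indicator function of these label sequences is
\[
\Pi(c):=\prod_{i\in[n],\ t_i\ge2}\Bigl(\chi\bigl(c_i>\beta_{t_i-1}(i)\bigr)-\chi\bigl(c_i>\beta_{t_i}(i)\bigr)\Bigr).
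\]
Call a position $i$ with $t_i=j\ge2$ \emph{good} if $\beta_{j-1}(i)<c_i\le\beta_j(i)$, and \emph{bad} if $\beta_j(i)<c_i\le\beta_{j-1}(i)$. Its factor is $1$ if it is good, $-1$ if it is bad, and $0$ otherwise. For a walk, all these positions are good.

Suppose conversely that $\Pi(c)\ne0$. We show by induction on $j\ge2$ that all positions of type $j$ are good, and that $\beta_{j-1}<\beta_j$ everywhere. Some position of type $j$ is good, for otherwise the periodic sequence $\beta_j$ would be weakly increasing and nonconstant. Just after this position we have $\beta_{j-1}<\beta_j$, and every step preserves this inequality:
\begin{itemize}
\item a step of type other than $j-1$ and $j$ does not change $\beta_j-\beta_{j-1}$;
\item a step of type $j-1$ raises $\beta_j$, and does not raise $\beta_{j-1}$ (by induction, or because $\beta_1=0$);
\item a step of type $j$ cannot be bad while the inequality holds, so it is good.
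\end{itemize}
This completes the induction. Hence $\beta$ is a closed walk with labels $c_i$ and types $t_i$, and the claim is proved.

Now expand $\Pi(c)$. The choice of a term in each factor turns $(t_i)$ into a word $w$ with signs, and the corresponding term is
\[
\prod_{i\in[n],\ w_i\ne1}\sgn(w_i)\,\chi\bigl(c_i-c_{p(i)}\ge\delta_i\bigr).
\]
If some $j^+$ is missing from $w$, these conditions force $c$ to increase strictly along the positions of type $j$. The term then vanishes, by periodicity. If $w$ is admissible, the differences $c_i-c_{p(i)}$ for the non-roots $i\in[n]$ are free parameters for $c$, and
\[
c_1+\dots+c_n=\sum_{i\in[n],\ w_i\ne1}\eta_i\,(c_i-c_{p(i)}).
\]
Multiplying by $q^{c_1+\dots+c_n}$ and summing the geometric series gives~\eqref{eq:hook}.
\end{proof}

\begin{Example}
Let $k=n$. Each of $1,2^+,\dots,n^+$ occurs once per period, and the trees are chains. The letter $(i+1)^+$ has hook length $n-i$. Its $i$ possible places in the cyclic order of the smaller letters give $\delta=1,\dots,i$. Hence
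\[
E_{n,n}(q)=nq^{\binom n2}\prod_{i=1}^{n-1}\frac{1-q^{i(n-i)}}{(1-q^i)^2}.
\]
Counting codes shows that the whole group has series $(1-q^n)/(1-q)^n$. For the $4321$-avoiding elements of $\tS_4$ we obtain
\[
\tS_{4,3}(q)=\frac{(1+q^2)(1+q+2q^3)(1+2q+2q^2)}{(1-q)^2(1+q)}.
\]
This is asymptotic to $20/(1-q)^2$ at $q=1$, in agreement with $Z_3(4)=20$.
\end{Example}

\subsection{Generating functions for (affine) permutations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a closed walk of length $n$ in $G_k$. Index it backwards, so that its edges are $h(i+1)\to h(i)$, with labels $w_i$. Let $d=\max_i|w_i|$. The coordinate $h_j$ increases along the edges $j^-$ and $(j+1)^+$. It can decrease only along $j^+$, or along $1$ when $j=1$. Hence $w$ is admissible of height $d$. The coordinates $h_{d+1},\dots,h_k$ are constant.

Conversely, fix an admissible word $w$ of height $d\le k$, and these $k-d$ constants. There is at most one corresponding closed walk. Indeed, each $h_j$ with $j\le d$ is set to $0$ at some step, and its evolution depends only on $w$ and on the higher coordinates. So $h_d,h_{d-1},\dots,h_1$ are determined in turn.

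To see that the walk exists, define for $j\le d$
\[
h_j(i):=\sum_{m:\ p(m)<i\le m,\ |w_{p(m)}|=j}\eta_m .
\]
If $|w_i|=j$, the positions $m$ contributing to $h_j(i+1)$ are the children of $i$, so $1+h_j(i+1)=\eta_i$. In passing from $h(i+1)$ to $h(i)$ these terms disappear, and, unless $i$ is a root, $\eta_i$ is added to coordinate $|w_{p(i)}|$. This is the edge labeled $w_i$ in Definition~\ref{def:G}. Moreover, counting pairs $(i,m)$ with $p(m)<i<m$ up to translation gives
\[
\sum_{i\in[n]}\ \sum_{|w_i|<j\le d}h_j(i+1)=\sum_{m\in[n],\ w_m\ne1}(\delta_m-1)\eta_m .
\]
The product of the edge weights is therefore $q^{n(h_{d+1}+\dots+h_k)}$ times the term of $w$ in~\eqref{eq:hook}.

It follows that the closed walks of $G_k$ are summable, and that those of length $n$ have total weight $x^nW_{n,k}$, where
\begin{equation}\label{eq:W}
W_{n,k}=\sum_{d=1}^k\frac{E_{n,d}(q)}{(1-q^n)^{k-d}}.
\end{equation}
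With $W_{n,0}=0$, this gives $E_{n,d}=W_{n,d}-W_{n,d-1}/(1-q^n)$. Summing over $d\le k$, we get
\[
\tS_{n,k}(q)=W_{n,k}-\frac{q^n}{1-q^n}\sum_{d=1}^{k-1}W_{n,d}.
\]
By Lemma~\ref{lem:heaps}$(iii)$, $\sum_nW_{n,d}x^n=-xJ_d'/J_d$. The affine formula follows.

For a finite word of length $m$, define $b_j$ as in the proof of Proposition~\ref{prop:walks}, but with the value $m$ in place of $\infty$. Rule~\eqref{eq:update} still holds. If the word avoids $(k+1)k\cdots1$, the ranks $c$ which can be appended without creating this pattern are $0,\dots,b_k$. So $S^{(k)}$ is the generating function of the walks in $\Gamma_k$ starting at the origin. For $j\ge2$,
\[
\sum_{c=b_{j-1}+1}^{b_j}q^{(1+h_j)c}=\frac{q^{1+h_j}}{1-q^{1+h_j}}\left(q^{(1+h_j)b_{j-1}}-q^{(1+h_j)b_j}\right).
\]
Hence, for all vertices $b$ of $\Gamma_k$ and $h$ of $G_k$,
\[
\sum_{b\to b'}v(b\to b')\,q^{h\cdot b'}=\sum_{h\to h'}v(h\to h')\,q^{h'\cdot b},
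\]
where the sums are over outgoing edges. Here the edge of type $1$ matches the edge labeled $1$, and the edges of type $j$ match the pair $j^+,j^-$. By induction, the same identity holds for walks of any given length in place of edges. Taking $b=h=0$ shows that $S^{(k)}$ also counts the walks in $G_k$ starting at the origin. We conclude with Lemma~\ref{lem:heaps}$(ii)$.
\end{proof}

\begin{Remark}\label{rem:J2}
Let us check directly that $J_2=J$. Forgetting $h_1$ turns $G_2$ into a graph $G'$ on $\N$, in which the edges labeled $1$ are loops, of weight $q^h$ at $h$. Let $G''$ be $G'$ without these loops. The nonempty closed walks of $G_2$ correspond to those of $G'$ which do not lie in $G''$, so $J_2=D_{G'}/D_{G''}$.

The elementary cycles of $G''$ are $0\to1\to\dots\to m-1\to0$, with weight $-(-x)^mq^{\binom{m+1}2}/(q;q)_m$, and they all meet. Thus $D_{G''}=(xq;q)_\infty$ by Euler's identity, and
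\[
D_{G'}=\sum_{m\ge0}\frac{(-x)^mq^{\binom{m+1}2}}{(q;q)_m}(xq^m;q)_\infty.
\]
If $u_m$ denotes the $m$th term of~\eqref{eq:J}, this says that $J_2=\sum_mq^m(1-xq^m)u_m$. Since $(1-q^m)(1-xq^m)u_m=-xq^{m-1}u_{m-1}$ for $m\ge1$, we get $J_2=\sum_m(1-xq^m)u_m+\sum_mxq^mu_m=J$.
\end{Remark}

\subsection{Generating functions for (affine) involutions}

The labels used below are a variant of the nesting indices of Burrill, Elizalde, Mishna and Yen~\cite{BEMY}.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Draw an involution $\sigma$ with an arc from $l$ to $\sigma(l)$ whenever $l<\sigma(l)$. A \emph{nest} consists of $a$ pairwise nested arcs and $f\le1$ fixed points below all of them. It gives a decreasing subsequence of length $2a+f$, which we call its size. Conversely, a decreasing subsequence consists of $a$ left endpoints of nested arcs, then $f\le1$ fixed points, then $a'$ right endpoints of nested arcs. It yields a nest of size $2\max(a,a')+f$. So $\dec(\sigma)$ is the largest size of a nest.

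For $i\in\Z$, let $l_1<\dots<l_m$ be the integers with $l_t<i\le\sigma(l_t)$. Let $e_t$ be the largest size of a nest lying strictly between $l_t$ and $i$. From $i$ to $i+1$, the sequence $(e_t)$ changes by the operation Open, Fix or Close, according as $i$ is a left endpoint, a fixed point or a right endpoint. All entries stay at most $k-2$ exactly when $\dec(\sigma)\le k$. In that case we obtain a closed walk in $\cG_k$.

Up to translation by $n$, let there be $\mathrm{ar}$ arcs, $\mathrm{cr}$ pairs of crossing arcs, $\mathrm{ne}$ pairs of nested arcs, and $\mathrm{fx}$ pairs formed by an arc and a fixed point below it. Then $\inv(\sigma)=\mathrm{ar}+2\,\mathrm{cr}+4\,\mathrm{ne}+2\,\mathrm{fx}$. The sum of $m$ over a period is the total span of the arcs, namely $\mathrm{ar}+2\,\mathrm{cr}+2\,\mathrm{ne}+\mathrm{fx}$. The remaining exponents in Definition~\ref{def:cG} add up to $2\,\mathrm{ne}+\mathrm{fx}$. So the walk has weight $x^nq^{\inv(\sigma)}$.

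Now take any closed walk of length $n$ in $\cG_k$, and follow its entries through time. An entry which is appended is later deleted, and conversely. Otherwise, by periodicity, some vertex would have infinitely many entries. The other entries are present at all times and form an initial segment of every vertex; call them permanent. They do not affect the later entries. Removing them leaves the walk of a unique affine involution $\sigma$, whose arcs join the time at which an entry is appended to the time at which it is deleted.

A permanent entry is weakly increasing and periodic, hence constant. It is left unchanged by all the operations exactly when it is at least $\dec(\sigma)$. The permanent entries thus form an arbitrary finite multiset of integers $e$ with $\dec(\sigma)\le e\le k-2$. Each of them adds $1$, $2$ or $3$ to the exponent of an edge Open, Fix or Close, so it multiplies the weight by $q^{2n}$.

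Fix $n$ and put $y=q^{2n}/(1-q^{2n})$. Let $\mathcal E_d$ be the sum of $q^{\inv(\sigma)}$ over the affine involutions with $\dec(\sigma)=d$, and let $x^n\mathcal W_k$ be the total weight of the closed walks of length $n$ in $\cG_k$. We have shown that these walks are summable and that
\[
\mathcal W_k=\mathcal E_k+\sum_{d<k}(1+y)^{k-1-d}\mathcal E_d .
\]
Equivalently, $\sum_k\mathcal W_kz^k=\frac{1-yz}{1-z-yz}\sum_k\mathcal E_kz^k$, whence
\[
\frac1{1-z}\sum_k\mathcal E_kz^k=\left(1-\frac{yz^2}{(1-z)(1-yz)}\right)\sum_k\mathcal W_kz^k.
\]
So $\mathcal E_1+\dots+\mathcal E_k=\mathcal W_k-\sum y^r\mathcal W_d$, summed over $d,r\ge1$ with $d+r<k$. Since $y^r=\sum_m\binom{m-1}{r-1}q^{2mn}$, the affine formula follows from Lemma~\ref{lem:heaps}$(iii)$. Finite involutions correspond to the closed walks starting at $o$, and Lemma~\ref{lem:heaps}$(i)$ gives the other formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
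\section{Shi posets and roots of unity}\label{sec:cells}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{thm:cells}, in a finer form which keeps track of the Shi poset up to isomorphism. We then deduce Theorem~\ref{thm:nohol}.

We work in the algebra whose basis is the set of isomorphism classes $[P]$ of finite posets, with product $[P][P']=[P\oplus P']$. In the ordinal sum $P\oplus P'$, every element of $P$ precedes every element of $P'$. Put
\[
\wt(\sigma):=q^{\inv(\sigma)}[P(\sigma)]\qquad\text{and}\qquad F_n:=\sum_{\sigma\in\tS_n}\wt(\sigma)=:\sum_PF_P(q)\,[P].
\]
Adding $1$ to all the values of $\sigma\in\hS_n$ preserves $\wt(\sigma)$ and raises the index by $1$. So $F_n$ is also the total weight of the elements of any fixed index.

\subsection{A truncation identity}

For a composition $\alpha=(\alpha_1,\dots,\alpha_r)$ of $n$, let ${n\brack\alpha}_q$ be the $q$-multinomial coefficient, and define
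\[
M_\alpha(q):={n\brack\alpha}_q{n\brack\alpha}_{1/q}
\qquad\text{and}\qquad
\Phi_\alpha:=M_\alpha\,F_{\alpha_1}\cdots F_{\alpha_r}\prod_{s=1}^{r-1}\frac1{1-q^{-\alpha_s-\alpha_{s+1}}}.
\]
In particular $\Phi_{(n)}=F_n$. The next lemma is modeled on Arthur's truncation operator~\cite{Arthur}. The same denominators occur in Zagier's solution of the Harder--Narasimhan recursion~\cite{Zagier}.

\begin{Lemma}\label{lem:trunc}
For all $u,u'\in\Z$, the sum $\sum_\alpha q^{u\alpha_1+u'\alpha_r}\Phi_\alpha$ over the compositions of $n$ is a Laurent polynomial in $q$.
\end{Lemma}

\begin{proof}
Write $\sigma\in\hS_n$ as $\sigma(i)=\pi(i)+n\mu_i$ for $i\in[n]$, with $\pi\in S_n$ and $\mu\in\Z^n$. Its index is $\sum_i\mu_i$. For distinct $i,j\in[n]$, put
\[
I_{ij}:=\mu_i-\mu_j+\chi(\pi(i)>\pi(j))-\chi(i>j)=-I_{ji}.
\]
The number of $j'\equiv j\pmod n$ with $i<j'$ and $\sigma(i)>\sigma(j')$ is $\max(0,I_{ij})$. So $i\prec j$ exactly when $I_{ij}>0$, and we get Shi's formula $\inv(\sigma)=\sum_{i<j}|I_{ij}|$.

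For $B\subseteq[n]$, restricting $\mu$ and $\pi$ to $B$ and standardizing gives an element $\sigma_B\in\hS_{|B|}$ with the same numbers $I_{ij}$. For an ordered set partition $\bB=(B_1,\dots,B_r)$ of $[n]$, define
\[
\wt_\bB(\sigma):=q^{e}\wt(\sigma_{B_1})\cdots\wt(\sigma_{B_r}),\qquad e:=\sum_{s<t}\ \sum_{i\in B_s,\,j\in B_t}I_{ij}.
\]
This does not change if a block is split into consecutive blocks $B',B''$ with $I_{ij}>0$ on $B'\times B''$.

From now on $\sigma$ has index $u'-u$. Put $R_s:=u+\sum_{i\in B_1\cup\dots\cup B_s}\mu_i$, so that $R_0=u$ and $R_r=u'$, and define
\[
\Lambda(\sigma):=\sum_\bB(-1)^{r-1}\wt_\bB(\sigma)\prod_{s=1}^{r-1}\chi(R_s>0).
\]

\emph{Step 1: summing $\Lambda$.} Fix the block sizes $\alpha$. The pair $(\sigma,\bB)$ is equivalent to the independent choices of $\bB$, of $\pi\bB$ and of the $\sigma_{B_s}$, where $\sigma_{B_s}$ has index $R_s-R_{s-1}$. Let $\inv(\bB)$ count the pairs $i>j$ with $i$ in an earlier block than $j$. Then
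\begin{equation}\label{eq:e}
e=\inv(\pi\bB)-\inv(\bB)+\sum_{s=1}^r\alpha_s(R_{s-1}+R_s)-n(u+u').
\end{equation}
The sums over $\bB$ and $\pi\bB$ give $M_\alpha$. For fixed $R_1,\dots,R_{r-1}$, the sums over the $\sigma_{B_s}$ give the $F_{\alpha_s}$. Finally $-\sum_{R>0}q^{mR}=1/(1-q^{-m})$. All these families are summable as Laurent series, and we obtain
\[
\sum_\sigma\Lambda(\sigma)=q^{-n(u+u')}\sum_\alpha q^{u\alpha_1+u'\alpha_r}\Phi_\alpha .
\]

\emph{Step 2: $\Lambda$ has finite support.} Let $L_t=(n+1)^t(|u|+|u'|+2)$, and suppose that $\max_i|\mu_i|>L_n$. One of the $n$ intervals $(L_t,L_{t+1}]$, $0\le t<n$, contains no $|\mu_i|$. Write it as $(L,(n+1)L]$. Give $i$ the \emph{class} $0$ if $|\mu_i|\le L$, and otherwise the class $\pm1$ according to the sign of $\mu_i$. If $i$ has a higher class than $j$, then $\mu_i-\mu_j>nL\ge2$, so $I_{ij}>0$.

Splitting every block of $\bB$ by classes, in decreasing order, thus gives a partition $\bC=(C_1,\dots,C_{r'})$ of the same weight. Fix such a $\bC$, and let the $R_s$ now refer to it. Call $s\in[r'-1]$ a \emph{descent} if $C_s$ has a higher class than $C_{s+1}$. The partitions $\bB$ leading to $\bC$ arise by merging blocks at an arbitrary set of descents. Their total contribution to $\Lambda(\sigma)$ is
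\begin{equation}\label{eq:fibre}
\wt_\bC(\sigma)\prod_{s\text{ descent}}\bigl(1-\chi(R_s>0)\bigr)\prod_{s\text{ not a descent}}\bigl(-\chi(R_s>0)\bigr).
\end{equation}
Take the first block of nonzero class $\pm1$, and let $C_s$ end the maximal run of blocks of this class which starts there. Then
\[
\pm R_s>(n+1)L-(n-1)L-|u|\ge L>|u'|,
\]
so $s<r'$. If the class is $+1$, then $s$ is a descent and $R_s>0$. If it is $-1$, then $s$ is not a descent and $R_s<0$. In both cases~\eqref{eq:fibre} vanishes. Hence $\Lambda(\sigma)=0$.
\end{proof}

\subsection{Location of the poles}

Let $\rho(P)$ be the largest number of nonempty posets having $P$ as ordinal sum.

\begin{Proposition}\label{prop:poles}
For every poset $P$ with $n$ elements, $(1-q^n)^{\rho(P)-1}F_P(q)$ is a polynomial, and $F_P$ has no pole at a primitive $n$th root of unity.
\end{Proposition}

\begin{proof}
Lemma~\ref{lem:trunc} with $u=u'=0$ expresses $F_n$, up to a Laurent polynomial, through the $F_m$ with $m<n$. By induction $F_P$ is rational. It is a power series, so $0$ is not a pole. A decomposition $P\cong P_1\oplus\dots\oplus P_r$ contributes nonzero poles only at roots of unity, with order at most $\sum_s(\rho(P_s)-1)+r-1\le\rho(P)-1$.

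Fix a root of unity $\zeta$ of order $d$. Call an element of our algebra \emph{regular} if none of its coefficients has a pole at $\zeta$. Call a composition \emph{divisible} if all its parts are multiples of $d$. We prove the following statements together, by induction on $n$.
\begin{enumerate}
\item[(a)] If $d\nmid n$, then $F_n$ is regular.
\item[(b)] If $d\mid n$, then for all $u,u'\in\Z$ the sum of $q^{u\alpha_1+u'\alpha_r}\Phi_\alpha$ over the divisible compositions of $n$ is regular.
\end{enumerate}
The proposition follows from (a), and from (b) with $d=n$.

By Lemma~\ref{lem:trunc}, it suffices in both cases to show that the non-divisible compositions with at least two parts have a regular total contribution. In such a composition $\alpha$, merge each maximal run $\beta$ of multiples of $d$ into a single part. This gives a composition $\gamma$ with at least two parts, and $M_\alpha=M_\gamma\prod_\beta M_\beta$. For fixed $\gamma$, the total contribution is a power of $q$ times a product of the following factors:
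\begin{enumerate}
\item $F_m$, for each part $m$ of $\gamma$ with $d\nmid m$;
\item $\sum_\beta f(q^{\beta_{\rm first}})\,g(q^{\beta_{\rm last}})\,\Phi_\beta$, summed over the divisible compositions $\beta$ of $m$, for each part $m$ of $\gamma$ with $d\mid m$;
\item $M_\gamma\prod_s(1-q^{-\gamma_s-\gamma_{s+1}})^{-1}$, where $s$ runs over the indices such that $d$ divides neither $\gamma_s$ nor $\gamma_{s+1}$.
\end{enumerate}
In (2), each of $f(X)$ and $g(X)$ is either a power of $X$, or $X/(X-q^{-a})$ for a neighbouring part $a$, which satisfies $d\nmid a$.

The factors (1) are regular by induction.

In (2), $f$ and $g$ are rational functions of $(q,X)$ which are regular at $(\zeta,1)$. Replace them by their Taylor polynomials of degree $N$ in $X-1$, whose coefficients are regular at $\zeta$. We substitute for $X$ a power of $q^d$, so this changes $f$ and $g$ by $O((q-\zeta)^{N+1})$. For large $N$, the factor (2) therefore changes by a regular element. After the replacement it is a combination, with regular coefficients, of the sums in (b) for the integer $m<n$. So it is regular.

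In (3), suppose that $t$ of the denominators vanish at $\zeta$; these zeros are simple. Among the corresponding pairs $\{s,s+1\}$, at least $\lceil t/2\rceil$ are pairwise disjoint. In each pair, the fractional parts of $\gamma_s/d$ and $\gamma_{s+1}/d$ add up to $1$. Hence each of the two $q$-multinomial coefficients in $M_\gamma$ vanishes at $\zeta$ to the order
\[
\lfloor n/d\rfloor-\sum_s\lfloor\gamma_s/d\rfloor\ \ge\ \lceil t/2\rceil .
\]
So (3) is regular too.
\end{proof}

\subsection{Leading terms}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
The series $C_\lambda$ is the sum of the $F_P$ over the posets $P$ of shape $\lambda$. Their longest chains have $k$ elements, so $\rho(P)\le k$. Proposition~\ref{prop:poles} gives the first two assertions. Equality $\rho(P)=k$ holds only if $P$ is an ordinal sum $P_\alpha$ of antichains of sizes $\alpha_1,\dots,\alpha_k$. The shape of $P_\alpha$ is the decreasing rearrangement of $\alpha$. So it remains to compute the limit~\eqref{eq:leading} for $F_{P_\alpha}$. The case $k=1$ is trivial, and we assume $k\ge2$.

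We use the notation of the proof of Lemma~\ref{lem:trunc}, with $u=u'=0$. We have $P(\sigma)\cong P_\alpha$ if and only if, for a necessarily unique $\bB$ with block sizes $\alpha$, no $\sigma_{B_s}$ has an inversion and
\begin{equation}\label{eq:sep}
I_{ij}>0\qquad\text{for all }s<k,\ i\in B_s,\ j\in B_{s+1}.
\end{equation}
In that case $\inv(\sigma)=e$. There is exactly one element without inversions of each size and index. Before imposing~\eqref{eq:sep}, the pairs $(\sigma,\bB)$ are thus parametrized by $\bB$, $\pi\bB$ and $R=(R_1,\dots,R_{k-1})\in\Z^{k-1}$. Put
\[
y_s:=\frac{R_s-R_{s-1}}{\alpha_s}-\frac{R_{s+1}-R_s}{\alpha_{s+1}}\qquad(1\le s<k).
\]
Within a block the $\mu_i$ differ by at most $1$, and $y_s$ is the difference between the means of two consecutive blocks. So $|I_{ij}-y_s|\le3$ in~\eqref{eq:sep}. This condition therefore holds if all $y_s>3$, and fails if some $y_s\le-3$. By~\eqref{eq:e}, $e=\inv(\pi\bB)-\inv(\bB)+\psi(R)$, where
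\[
\psi(R)=\sum_{s<k}(\alpha_s+\alpha_{s+1})R_s=\sum_{s<k}A_s(n-A_s)\,y_s .
\]
The tridiagonal map $R\mapsto y$ has determinant $n/(\alpha_1\cdots\alpha_k)$. Comparing with an integral over the cone $y\ge0$, we get for each fixed $t$
\[
\sum_{R:\ \min_sy_s>t}\exp(-\eps\psi(R))\sim V(\alpha)\,\eps^{1-k}\qquad(\eps\to0^+).
\]
Apply this with $t=3$ and $t=-3$. For $q=\zeta\exp(-\eps)$ it gives
\[
F_{P_\alpha}(q)=M_\alpha(q)\sum_{R:\ \min_sy_s>3}q^{\psi(R)}+o(\eps^{1-k}).
\]
Recall that $d\mid n$. If $d$ does not divide all the parts, then $M_\alpha(\zeta)=0$ and the limit is $0$. Otherwise $\zeta^{\psi(R)}=1$, and $M_\alpha(\zeta)=\binom{n/d}{\alpha/d}^2$ by the $q$-Lucas theorem. Since $1-q/\zeta\sim\eps$, this proves~\eqref{eq:leading}.
\end{proof}

\subsection{Absence of a \texorpdfstring{$q$}{q}-holonomic formula}

Substituting $q=\exp(\eps)$, we work in the field $\mathbb L=\CC((\eps))((x))$. It carries the derivation $\theta=x\,\partial_x$ and the automorphism $\tau:x\mapsto qx$. Both preserve the fraction field $\KK$ of $\CC[[x,\eps]]$.

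Call $Y\in\mathbb L$ \emph{finite} if the $\tau^iY$, $i\ge0$, span a finite-dimensional space over $\KK$. All $q$-holonomic series are finite, and finiteness is preserved by $\tau$ and by products. The quotients of nonzero finite elements thus form a group $\mathcal Q$, with $\tau\mathcal Q\subseteq\mathcal Q$.

\begin{Lemma}\label{lem:exp}
Let $g\in\eps^{-p}x\,\CC[[x,\eps]]$ have a pole of order exactly $p\ge2$ in $\eps$. Then $\exp(g)\notin\mathcal Q$.
\end{Lemma}

\begin{proof}
Since $\tau=\exp(\eps\theta)$, the series $g_1=\tau g-g$ has a pole of order exactly $p-1$. If $\exp(g)\in\mathcal Q$, then $U:=\exp(g_1)\in\mathcal Q$. We may therefore assume $p=2$. Then $\tau g_1-g_1$ has no pole, so $\tau U/U\in\KK$. It follows that $\tau^i\exp(g)\in\KK^*\,U^i\exp(g)$ for all $i\ge0$.

The element $U$ is transcendental over $\KK$. Otherwise, let $U^m+\dots+a=0$ be its minimal equation, with $a\ne0$. Applying $\theta$ and using minimality gives $\theta a/a=m\,\theta g_1$. This is impossible, because $\theta g_1$ has a pole in $\eps$, whereas $\theta a/a$ has nonnegative $\eps$-adic valuation for every $a\in\KK^*$.

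Extend the $U$-adic valuation of $\KK(U)$ to a valuation $\nu$ of $\mathbb L$. It is trivial on $\KK$, and $\nu(U)>0$. Elements with distinct valuations are linearly independent over $\KK$, so $\nu$ takes finitely many values on any finite-dimensional $\KK$-space. If $\exp(g)=Y_1/Y_2$, then
\[
\nu(\tau^iY_1)-\nu(\tau^iY_2)=\nu(\exp(g))+i\,\nu(U)
\]
takes infinitely many values. So $Y_1$ and $Y_2$ are not both finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nohol}]
We have $\log J_k=-\sum_nW_{n,k}x^n/n$. By~\eqref{eq:W} and Theorem~\ref{thm:cells}, each $W_{n,k}$ has a pole of order at most $k-1$ at $q=1$, and $W_{1,k}=(1-q)^{1-k}$. Lemma~\ref{lem:exp} gives the first assertion.

Suppose that the displayed identity holds. Its constant term shows that $H$ has neither a zero nor a pole at $x=0$. So $H=H(0)\exp(g)$, where
\[
g=\sum_{n\ge1}\bigl(Q(q,q^n)-\tS_{n,k}(q)\bigr)\frac{x^n}n .
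\]
Now $Q(\exp(\eps),\exp(n\eps))$ is a Laurent series in $\eps$ with coefficients in $\CC(n)$, and this expansion is valid for all large integers $n$. So the coefficients of $g$ have poles of bounded order in $\eps$. By Theorem~\ref{thm:cells}, the coefficient of $\eps^{1-k}$ in $\tS_{n,k}$ is $\pm Z_k(n)$. Since $V(\alpha)\ge n^{-2k}$, it grows exponentially with $n$, and cannot be cancelled by a rational function of $n$. Hence $g$ has a pole of finite order $p\ge k-1\ge2$. This contradicts Lemma~\ref{lem:exp}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further questions}\label{sec:questions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent{\bf Individual cells.} Theorem~\ref{thm:hook} computes the sum of the $C_\lambda$ over the partitions with $k$ parts. For a single cell we have obtained a denominator and the leading terms, but no general formula for the numerator. Is there a hook formula for each $C_\lambda$?

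\medskip
\noindent{\bf Other closed forms.} Theorem~\ref{thm:nohol} excludes formulas of the same shape as~\eqref{eq:321}. It does not exclude every expression involving $q$-holonomic series. We expect that for $k\ge3$ the series $\tS^{(k)}$ itself is not a quotient of two such series, but we have not proved this.

\end{document}
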